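# Modular circle quotients are PL limit sets in the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz realized every modular circle quotient as the limit set of a piecewise linear action of $PSL_2(\mathbb Z)$ on a sphere, whose dimension grows without bound with the pattern of geodesics. We show that the 3-sphere always suffices, and that this is optimal for every nonempty modular pattern. Our actions are convergence actions and vary continuously in Schwartz's families. The construction applies to every non-cocompact Fuchsian lattice and to every Bowditch boundary of a finitely generated free group.

## 1. Introduction

Let $G<PSL_2(\mathbb R)$ be a non-cocompact lattice. A *pattern* is a $G$-invariant set $\Gamma$ of geodesics in $\mathbb H^2$ with finitely many orbits, each geodesic having infinite stabilizer. The *circle quotient* $Q_\Gamma$ is obtained from $S^1=\partial\mathbb H^2$ by identifying the two endpoints of each geodesic of $\Gamma$. The pattern is *modular* if $G=PSL_2(\mathbb Z)$.

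Let $PL(S^n)$ be the group of homeomorphisms that are affine on each simplex of some finite triangulation, with the compact-open topology. A *PL realization* in $S^n$ of a compact minimal $G$-space $Q$ consists of a monomorphism $\rho:G\to PL(S^n)$ and an equivariant embedding of $Q$, with image $\Lambda$, such that:

> Every sequence of distinct elements of $G$ has a subsequence $(g_m)$ for which there are $a,b\in\Lambda$ with $\rho(g_m)\to a$ locally uniformly on $S^n\setminus\{b\}$.

Thus $\rho(G)$ is a convergence group. It acts minimally on $\Lambda$ and properly discontinuously on the complement, so $\Lambda$ is its limit set in the sense of [S].

### Previous results

Schwartz [S, Theorem 1.1] proved that every modular circle quotient is the limit set of a faithful PL action on $S^{|\Gamma|}$. Here $|\Gamma|-1$ is the number of geodesics of $\Gamma$ crossing an edge of the modular tiling, which is unbounded. He also constructed continuous families of such actions, and treated cusped surfaces, again in unbounded dimension [S, Theorems 1.2 and 1.3]. To my knowledge these are the best general results. Particular circle quotients had been placed in $S^3$ in [S1, S2].

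In [S, §1.2] Schwartz suggests that all modular circle quotients embed in $S^3$ and that none is planar. An embedding with no group action follows from the Menger–Nöbeling theorem, since these spaces have dimension at most one (see [M]). The difficulty lies in the action. Planarity of such quotients for free groups was studied by Otal [O] and by Cashen [C], who proved it equivalent to virtual geometricity.

### New results

**Theorem A.**

1. *For every non-cocompact lattice $G<PSL_2(\mathbb R)$, with or without torsion, and every pattern $\Gamma$, the space $Q_\Gamma$ has a PL realization in $S^3$.*
2. *If $\Gamma$ is a nonempty modular pattern, then $Q_\Gamma$ does not embed in $S^2$.*

So the least possible dimension is exactly 3 for every nonempty modular pattern. Schwartz also partitions the complement of his limit set into punctured simplices. In dimension 3 we obtain instead an invariant tiling by punctured polyhedra (§6).

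**Theorem B.** *Let $G$ and $\Gamma$ be as in Theorem A(1). For each $G$-invariant function $t:\Gamma\to(0,1]$ there is a PL realization $\rho_t$ of $Q_{t^{-1}(1)}$ in $S^3$, such that each $\rho_t(g)$ and the equivariant map $S^1\to S^3$ depend continuously on $t$. In particular, the limit sets vary continuously in the Hausdorff topology.*

**Theorem C.** *Let $G$ be a free product of finitely many cyclic groups, not virtually cyclic. Let $\mathcal H$ be a finite almost malnormal collection of infinite, finitely generated, proper subgroups. Suppose that every finite factor of $G$ has prime order, or that every member of $\mathcal H$ is virtually cyclic. Then the Bowditch boundary $\partial(G,\mathcal H)$ has a PL realization in $S^3$.*

The first alternative includes free groups and $PSL_2(\mathbb Z)$, with peripheral subgroups of any rank. Cocompact lattices, and the degenerations of [S, Theorem 1.4], are not treated here.

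### Method

From [S] we take the idea of gluing blocks along a tree, and the separators of §7. Our blocks are built from Whitehead graphs, whose relation to these quotient spaces is developed in [O, CM].

The main problem is to make nested balls shrink to points using only finitely many PL maps. Schwartz uses affine maps between simplices with one vertex for each contact point, and this forces the dimension up. We give each contact point an *age* and use metrics that weight contact points by age. An explicit squeeze of a pyramid then contracts all these metrics, however the blocks are knotted (§§4–5).

We use standard PL topology [RS]: general position, regular neighbourhoods, coning, and the fact that the closed complement of a PL 3-ball in $S^3$ is a PL 3-ball.

## 2. Reduction to trees

Let $G$ be a free product of finitely many cyclic groups, not virtually cyclic. It acts cocompactly on a locally finite tree $T$ without leaves, freely on the set of edges, with finite cyclic vertex stabilizers $G_v$. Indeed, take the Bass–Serre tree of the graph of groups with a trivial central vertex, a loop for each infinite factor, and a pendant vertex for each nontrivial finite factor. The action on $\partial T=\partial G$ is minimal.

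Call a $G$-invariant set $\mathcal L$ of infinite subtrees *admissible* if:

* **(i)** there are finitely many orbits of pairs $(e,\ell)$ with $e$ an edge of $\ell\in\mathcal L$;
* **(ii)** the stabilizers of distinct members have finite intersection;
* **(iii)** for each vertex $v$, the nontrivial groups among $G_v\cap\operatorname{Stab}(\ell)$, for $\ell\ni v$, are all equal.

By (i) and freeness on edges, there is $k\ge3$ such that each edge lies in at most $k$ members. Hence there are finitely many orbits of triples $(e,\ell,\ell')$ with $\ell\ne\ell'$ and $e\subset\ell\cap\ell'$. By (ii), each such intersection is finite, and there are finitely many of them up to $G$. So there is an integer $A\ge1$ such that

$$\text{distinct members of }\mathcal L\text{ share fewer than }A\text{ edges.}\tag{1}$$

In particular the sets $\partial\ell\subset\partial T$ are pairwise disjoint.

**Theorem D.** *Let $\mathcal L$ be admissible. For a $G$-invariant function $t:\mathcal L\to(0,1]$, let $Q_t$ be obtained from $\partial T$ by collapsing each $\partial\ell$ with $t(\ell)=1$ to a point. Then $Q_t$ has a PL realization $\rho_t$ in $S^3$. These can be chosen so that each $\rho_t(g)$, and the equivariant map $\pi_t:\partial T\to S^3$, depend continuously on $t$ in the uniform topology.*

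To apply this, we use the following theorem of Tran [T] (see also [M, Theorem 1.3]). If $G$ is hyperbolic and $\mathcal H$ is a finite almost malnormal collection of infinite quasiconvex proper subgroups, then $\partial(G,\mathcal H)$ is obtained equivariantly from $\partial G$ by collapsing each translate of the limit set of each $H\in\mathcal H$ to a point.

*Proof of Theorem C from Theorem D.* Finitely generated subgroups of $G$ are quasiconvex. Let $\mathcal L$ consist of the translates of the minimal subtrees $T_H$, for $H\in\mathcal H$. The group $H$ acts cocompactly on $T_H$, which gives (i). It therefore has finite index in $\operatorname{Stab}(T_H)$, and the two are equal by almost malnormality. This gives (ii).

Condition (iii) is clear if every nontrivial $G_v$ has prime order. If every $H$ is virtually cyclic, the members of $\mathcal L$ are lines. Then $G_v\cap\operatorname{Stab}(\ell)$ acts freely on two edges, so it has order at most 2. A cyclic group has at most one subgroup of order 2, so (iii) holds. Now take $t\equiv1$. ∎

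*Proof of Theorems A(1) and B from Theorem D.* A non-cocompact lattice is a free product of finitely many cyclic groups. There is an equivariant quotient map $\partial T\to S^1$ whose nontrivial fibres are the pairs of ends of the $T$-axes of parabolic elements. This is due to Floyd [F], and is also a case of Tran's theorem.

Each $\gamma\in\Gamma$ is the axis of a hyperbolic element $g$. Its endpoints are not parabolic, so their preimages are two points fixed by $g$, namely the ends of the $T$-axis $\ell_\gamma$ of $g$.

Let $\mathcal L$ consist of the parabolic axes and the lines $\ell_\gamma$. Condition (i) is clear, and (iii) holds as above. An infinite group preserving a line contains a translation along it, and a translation has only one axis, so (ii) holds. Give the parabolic axes weight 1 and give $\ell_\gamma$ weight $t(\gamma)$. Then $Q_t$ is the circle quotient of the pattern $\{\gamma:t(\gamma)=1\}$. ∎

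We prove Theorem D for $t\equiv1$ in §§3–6, and in general in §7. Theorem A(2) is proved in §8.

## 3. Blocks

A *cornered ball* is a PL 3-ball presented as follows. Start with a PL 3-ball, the *core*, and finitely many disjoint labelled discs $E_\ell$ in its boundary. Attach a cone $p_\ell*E_\ell$ along each disc. These cones are the *corners*. The *corner function* $w_\ell$ is 1 at $p_\ell$, is 0 on $E_\ell$ and outside the corner, and is linear along cone lines.

A PL homeomorphism between cornered balls is *conical* if it preserves cores and labels and is, on each corner, the cone on its restriction to the base. It then preserves the corner functions. Conical homeomorphisms between boundaries are defined in the same way, using the cones $p_\ell*\partial E_\ell$.

Every conical homeomorphism between boundaries extends to a conical homeomorphism of the balls: extend it over the discs $E_\ell$, then over the core, and then cone. By the classification of planar surfaces, any two cornered balls with the same labels are therefore conically homeomorphic.

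**Lemma 1.** *There are PL 3-spheres $S_v$, one for each vertex of $T$, permuted by a PL action of $G$ on their disjoint union. They contain equivariant families of PL balls $B_{v,e}$, for edges $e\ni v$, and of distinct points $p_{v,\ell}$, for members $\ell\ni v$, with the following properties.*

* **(B1)** *If $e\neq e'$, then $B_{v,e}\cap B_{v,e'}=\{p_{v,\ell}:\ell\supset e\cup e'\}$.*
* **(B2)** *Both $B_{v,e}$ and $D_{v,e}=\overline{S_v\setminus B_{v,e}}$ are cornered balls, with one corner of apex $p_{v,\ell}$ for each $\ell\supset e$. They induce the same cones on their common boundary.*
* **(B3)** *Let $e'\ne e$ and $\ell\supset e$. On $B_{v,e'}$, the corner function $w_\ell$ of $D_{v,e}$ equals the corner function $w_\ell$ of $B_{v,e'}$ if $\ell\supset e'$, and vanishes otherwise.*

*Proof.* It suffices to treat one vertex $v$ in each orbit, $G_v$-equivariantly. Let $m=|G_v|$. Let $d$ be the order of the nontrivial subgroup in (iii), or $d=1$ if there is none. Let $S_v$ be the join of two $3m$-gons. Let a generator of $G_v$ rotate the first by $2\pi/m$ and the second by $2\pi d/m$. Points of the second circle have stabilizer of order $d$, and all other points have trivial stabilizer.

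Let $W$ be the finite bipartite graph whose vertices are the edges $e\ni v$ and the members $\ell\ni v$, with $e$ joined to $\ell$ when $e\subset\ell$. The group $G_v$ acts freely on $W$, except at some vertices $\ell$ whose stabilizer has order $d$.

Embed the vertices of $W$ equivariantly in $S_v$, placing exactly these exceptional vertices on the second circle. For one edge in each orbit, choose a PL arc with the required endpoints and with interior off that circle. By general position in the 3-manifold $(S_v\setminus\text{circle})/G_v$, we may assume that the projected open arcs are embedded and miss each other and the vertices. Their translates give an equivariant embedding $W\subset S_v$. Let $p_{v,\ell}$ be the vertex $\ell$.

Take an invariant triangulation containing $W$ as a subcomplex. Let $V_\ell$ be the closed star of $p_{v,\ell}$ in its second barycentric subdivision, and put $M=\overline{S_v\setminus\bigcup V_\ell}$. Then $W\cap M$ is a disjoint union of trees, one for each $e$. Its second derived neighbourhood in $M$ is an invariant disjoint union of balls $B^0_e$. The ball $B_e^0$ meets $\partial V_\ell$ in a disc if $e\subset\ell$, and misses it otherwise. Let $B_{v,e}$ be $B_e^0$ together with the cones from the points $p_{v,\ell}$ on these discs.

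The union $B^0_e\cup\bigcup_{\ell\supset e}V_\ell$ is a ball. Take its closed complement as the core of $D_{v,e}$. The corners of $D_{v,e}$ are the cones from $p_{v,\ell}$ on $\overline{\partial V_\ell\setminus B^0_e}$, for $\ell\supset e$. Properties (B1) and (B2) are now clear. Property (B3) holds because all corner functions labelled $\ell$ are restrictions of the cone coordinate of $V_\ell$, extended by zero. ∎

The *block* at $v$ is
$$P_v=S_v\setminus\bigcup_{e\ni v}\operatorname{int}B_{v,e}.$$
For each edge $e=[u,v]$ choose conical homeomorphisms
$$b_{v,u}:D_{u,e}\to B_{v,e},\qquad b_{u,v}:D_{v,e}\to B_{u,e}$$
whose boundary restrictions are mutually inverse. We call these restrictions the *gluing maps*. Since $G$ acts freely on edges, we can and do make these choices equivariantly.

## 4. Squeezing a pyramid

Write points of $\mathbb R^3$ as $x=(y,z)\in\mathbb R^2\times\mathbb R$. Let $y_1,\dots,y_k$ be the vertices of a regular $k$-gon on the unit circle. Set
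$$\varepsilon=\frac{1-\cos(\pi/k)}2,\qquad K=\frac4\varepsilon,\qquad \mu=K+2,\qquad N=2\mu^A+1.$$
Let $C$ be the pyramid with apex $p_0=(0,N)$ and base vertices $p_i=(y_i,0)$. The point $c=(0,2)$ lies in its interior. Define
$$\lambda_0=\frac{z-1}{N-1},\qquad \lambda_i=1-\frac{1-\langle y,y_i\rangle+z}{\varepsilon}\quad(1\le i\le k),$$
and put $U_i=C\cap\{\lambda_i\ge0\}$ and $w_i=\max(\lambda_i,0)$.

The affine function $\lambda_i$ equals 1 at $p_i$ and is negative at the other vertices. So $U_i$ is the cone from $p_i$ on the polygon $E_i=C\cap\{\lambda_i=0\}$.

For $i\ge1$, let $\Theta_i\subset\mathbb R^2$ be the set of nonzero vectors making an angle less than $\pi/k$ with $y_i$. These sectors are convex and pairwise disjoint. On $U_i$ we have $\langle y,y_i\rangle\ge1-\varepsilon+z$ and $|y|\le1$. Since $\varepsilon\le1/4$, it follows that
$$z\le\tfrac14,\qquad |y|\ge\tfrac34,\qquad y\in\Theta_i\qquad\text{on }U_i\quad(i\ge1).\tag{2}$$
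Thus $U_0,\dots,U_k$ are disjoint. Each $I\subset\{0,\dots,k\}$ makes $C$ a cornered ball $C_I$, with corners $U_i$ and corner functions $w_i$ for $i\in I$.

For $0<\delta\le1$ define the *squeeze*
$$j_{I,\delta}(x)=\delta x+(1-\delta)\Big(c+\sum_{i\in I}w_i(x)(p_i-c)\Big).$$
It shrinks the core towards $c$ and draws each corner out into a spike. The bracketed point lies on a segment $[c,p_i]$. Hence $j_{I,\delta}$ is a PL map $C\to C$ that sends interior points to interior points. It fixes $p_i$ for $i\in I$.

**Lemma 2.** *Let $Z\subset \operatorname{int}C\cup\{p_i:i\in I\}$ be a compact polyhedron. There is a PL homeomorphism of $C$ that is the identity on $\partial C$ and equals $j_{I,\delta}$ on $Z$.*

*Proof.* Write $j_\delta=j_{I,\delta}$. We first show that it is injective. Up to a homothety centred at $c$, it is
$$\tilde\jmath(x)=x+s\sum_{i\in I}w_i(x)(p_i-c),\qquad s=(1-\delta)/\delta .$$
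This is the identity on the core. For $x\in U_i$ with $i\in I$,
$$\lambda_i(\tilde\jmath x)=\big(1+s(1-\lambda_i(c))\big)\lambda_i(x),$$
and $\lambda_i(c)<1$. So $\tilde\jmath$ is injective on $U_i$, and $\tilde\jmath(U_i\setminus E_i)$ misses the core. Different corners have disjoint images: that of $U_0$ lies in $\{z\ge1\}$, and by (2) that of $U_i$, for $i\ge1$, lies in $\{z\le1/4,\ y\in\Theta_i\}$.

Triangulate $Z$ so that every $w_i$ is affine on each simplex. Fix $\delta_0$, and triangulate $C$ so that the $j_{\delta_0}$-image of each simplex of $Z$ is a subcomplex. Move each vertex $x\in j_{\delta_0}(Z)$ to $j_\delta j_{\delta_0}^{-1}(x)$, fix the other vertices, and extend affinely.

The resulting map $\beta$ fixes $\partial C$ pointwise and satisfies $\beta j_{\delta_0}=j_\delta$ on $Z$. For $\delta$ near $\delta_0$, the map $\beta-\mathrm{id}$ has Lipschitz constant less than 1, so $\beta$ is a homeomorphism of $C$. The lemma follows because $(0,1]$ is connected and $j_1=\mathrm{id}$. ∎

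**Lemma 3.** *Let $\delta\le1/2$ and $j=j_{I,\delta}$. For $x,x'\in C$ put $r=|x-x'|$ and $\Delta_i=|w_i(x)-w_i(x')|$. Then:*

* **(a)** $|jx-jx'|\le\delta r+N\sum_{i\in I}\Delta_i$.
* **(b)** *If $0\in I$, then* $\mu^A|w_0(jx)-w_0(jx')|\le\frac12\delta r+(\mu^A-\frac12)\Delta_0+\sum_{i\in I\setminus\{0\}}\Delta_i$.
* **(c)** *If $i\in I\setminus\{0\}$, then* $|w_i(jx)-w_i(jx')|\le K\delta r+K\Delta_i$.

*Proof.* Part (a) follows from $|p_i-c|\le N$.

For (b), the height of $jx$ is
$$\delta z+(1-\delta)\Big(2+(N-2)w_0(x)-2\sum_{i\in I\setminus\{0\}}w_i(x)\Big).$$
The function $\mu^Aw_0$ is a $\frac12$-Lipschitz function of height, and $(N-2)/2=\mu^A-\frac12$.

For (c), we claim that $w_i\circ j=w_i\circ j_{\{i\},\delta}$. On $U_i$ the two squeezes agree. If $x\notin U_i$, the horizontal component of either image of $x$ lies in some $\Theta_{i'}$ with $i'\neq i$, or equals $\delta y$ and so has norm at most $1/2$. By (2), both sides then vanish. This proves the claim. Now (c) follows because $w_i$ is $(\sqrt2/\varepsilon)$-Lipschitz and $|p_i-c|=\sqrt5$. ∎

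## 5. Ages and contraction

Fix a root $o\in T$, and let $|v|$ denote the distance from $o$. For $v\ne o$, let $e_v$ be the last edge of $[o,v]$. Put $D_v=D_{v,e_v}$, and let $\mathcal L_v$ be the set of members containing $e_v$. If $u$ is a child of $v$, write $b_u=b_{v,u}:D_u\to B_{v,e_u}$.

Let $\tau(v)$ be the oriented path formed by the last $\min(A,|v|)$ edges of $[o,v]$. The *age* $a_v(\ell)\in\{1,\dots,A\}$ of $\ell\in\mathcal L_v$ is the number of edges of $\tau(v)$ contained in $\ell$. These edges form a terminal subpath of $\tau(v)$. By (1), at most one member has age $A$. If $u$ is a child of $v$, then
$$a_u(\ell)=\min(a_v(\ell)+1,A)\qquad\text{for }\ell\in\mathcal L_v\cap\mathcal L_u.\tag{3}$$

Say that $g\in G$ *respects* $v$ if $v,gv\ne o$ and $g\tau(v)=\tau(gv)$. We then say that $v$ and $gv$ have the same *type*. In this case $g$ is determined by $v$ and $gv$, maps the children of $v$ onto those of $gv$, and respects them. There are finitely many types.

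For each $v\neq o$ choose:

* an injection $\iota_v:\mathcal L_v\to\{0,\dots,k\}$, with image $I_v$, such that $\iota_v(\ell)=0$ exactly when $a_v(\ell)=A$;
* a conical homeomorphism $h_v:D_v\to C_{I_v}$ taking the corner $\ell$ to the corner $\iota_v(\ell)$.

Make these choices for one vertex of each type and transport them. Thus $\iota_{gv}g=\iota_v$ and $h_{gv}g=h_v$ whenever $g$ respects $v$. Write $w_{v,\ell}=w_{\iota_v(\ell)}$.

For a child $u$ of $v\ne o$, define the PL embedding
$$f_u=h_vb_uh_u^{-1}:C\to C.$$
If $g$ respects $v$, then $f_{gu}=f_u$. So there are only finitely many maps $f_u$, and they have a common Lipschitz constant $L$. By (B3), for $\ell\in\mathcal L_v$,
$$w_{v,\ell}\circ f_u=\begin{cases}w_{u,\ell}&\text{if }\ell\in\mathcal L_u,\\0&\text{otherwise.}\end{cases}\tag{4}$$

Nothing so far depends on $\delta$. Now set
$$\theta=1-\frac1{4\mu^A},\qquad M=1+kK\mu^A,\qquad \delta=\min\Big(\frac12,\frac{\theta}{4NML}\Big),$$
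and put $F_u=j_{I_v,\delta}\circ f_u$. Define metrics on $C$ by
$$d_v(x,x')=\frac{|x-x'|}{4N}+\sum_{\ell\in\mathcal L_v}\mu^{a_v(\ell)}\,|w_{v,\ell}(x)-w_{v,\ell}(x')|.$$

**Proposition 4.** *If $u$ is a child of $v\ne o$, then $d_v(F_ux,F_ux')\le\theta\, d_u(x,x')$.*

*Proof.* Apply Lemma 3 to $f_ux$ and $f_ux'$, and use (4). This gives
$$d_v(F_ux,F_ux')\le \delta ML\,|x-x'|+\sum_{\ell\in\mathcal L_v\cap\mathcal L_u}c_\ell\,|w_{u,\ell}(x)-w_{u,\ell}(x')|,$$
with coefficients $c_\ell$ as follows.

If $a_v(\ell)=A$, then (a) and (b) contribute
$$c_\ell=\tfrac14+\big(\mu^A-\tfrac12\big)=\mu^A-\tfrac14.$$
If $a=a_v(\ell)<A$, then (a), (b) and (c) contribute
$$c_\ell\le\tfrac14+1+K\mu^a\le\mu^{a+1}-\tfrac14.$$
By (3), in both cases $c_\ell\le\mu^{a_u(\ell)}-\frac14\le\theta\mu^{a_u(\ell)}$. Finally, $\delta ML\le\theta/(4N)$. ∎

Let $Z_v$ be the union of the sets $f_u(C)$ over the children $u$ of $v$. By (B1), it satisfies the hypothesis of Lemma 2 with $I=I_v$. So there is a PL homeomorphism $\alpha_v$ of $C$, depending only on the type of $v$, such that
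$$\alpha_v|_{\partial C}=\mathrm{id},\qquad \alpha_vf_u=F_u\quad\text{for every child }u.\tag{5}$$

## 6. The action

### Placing the blocks

Identify $S_o$ with $S^3$ by a PL homeomorphism, and let $\psi_o$ be the identity of $S_o$. For a child $u$ of $v$, define PL embeddings recursively by
$$\Phi_u=\psi_vb_uh_u^{-1}:C\to S^3,\qquad \psi_u=\Phi_u\alpha_uh_u:D_u\to S^3.\tag{6}$$
Both have image $X_u=\psi_v(B_{v,e_u})$. By (5), we have $\psi_u=\psi_vb_u$ on $\partial D_u$, and $\Phi_u=\Phi_vF_u$ if $v\neq o$.

The metrics $d_v$ have uniformly bounded diameter and dominate $|x-x'|/(4N)$. The finitely many maps $\Phi_v$ with $|v|=1$ are Lipschitz. Proposition 4 therefore gives
$$\operatorname{diam}X_v\le\mathrm{const}\cdot\theta^{|v|}.\tag{7}$$

For $\xi\in\partial T$, the balls $X_v$ along the ray $(o,\xi)$ are nested. By (7) they meet in a single point $\pi(\xi)$, and $\pi$ is continuous. Put $\Lambda=\pi(\partial T)$.

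Each $X_v$ is the union of the *tile* $\psi_v(P_v)$ and the balls of the children of $v$. The same holds for $S^3$ at the root. Hence the tiles and $\Lambda$ cover $S^3$, and by (7) the union of the tiles is dense.

### The fibres of $\pi$

The gluing maps preserve labels and each $\ell$ is connected. So the point $q_\ell=\psi_v(p_{v,\ell})$ is independent of $v\in\ell$. We claim that if $u\ne u'$ and neither is a descendant of the other, then
$$X_u\cap X_{u'}=\{q_\ell:\ell\in\mathcal L_u\cap\mathcal L_{u'}\}.\tag{8}$$
For siblings this is (B1). Next, suppose that $\ell\in\mathcal L_v$ and that $q_\ell\in X_u$ for a child $u$ of $v$. Injectivity of $\psi_v$ gives $p_{v,\ell}\in B_{v,e_u}$, so $\ell\in\mathcal L_u$. The general case of (8) follows by descending from the two siblings at which $[o,u]$ and $[o,u']$ diverge.

If $\xi\in\partial\ell$, the ray to $\xi$ eventually lies in $\ell$, so $\pi(\xi)=q_\ell$. Conversely, suppose $\pi(\xi)=\pi(\xi')$ with $\xi\ne\xi'$. By (8), arbitrarily large segments exhausting the line $(\xi,\xi')$ lie in members of $\mathcal L$. By (1), the whole line lies in one member. Thus $\pi$ induces a continuous bijection from the compact space $Q_1$ to $\Lambda$, which is a homeomorphism.

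### The homeomorphisms $\rho(g)$

For a finite subtree $R$, form a space $S_R$ from the following pieces:

* the block $P_v$, for each vertex $v\in R$;
* the ball $D_{u,e}$, for each edge $e=[v,u]$ with $v\in R$ and $u\notin R$.

Glue them by the gluing maps. This definition does not use the root, so each $g\in G$ induces a homeomorphism $g:S_R\to S_{gR}$ that is PL on each piece.

If $o\in R$, the maps $\psi_v$ define a homeomorphism $\Psi_R:S_R\to S^3$ that is PL on each piece. This follows by induction on $R$, starting from $S_o$. Each step replaces balls $B_{v,e_u}$ by balls $D_u$ through the homeomorphisms $b_uh_u^{-1}\alpha_uh_u$, which extend the gluing maps.

Given $g$, let $R$ be the ball about $o$ of radius $|g^{-1}o|+A$. Then $o\in gR$. For $u\notin R$, the paths $[o,u]$ and $[g^{-1}o,u]$ share their last $A$ edges, so $g$ respects $u$. Define
$$\rho(g)=\Psi_{gR}\circ g\circ\Psi_R^{-1}.\tag{9}$$
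This homeomorphism is PL on each of finitely many compact polyhedra covering $S^3$. Hence $\rho(g)\in PL(S^3)$.

Let $u\notin R$ be adjacent to $R$. By definition $\rho(g)\psi_u=\psi_{gu}g$. Since $h_{gu}g=h_u$ and $\alpha_{gu}=\alpha_u$, this is equivalent to $\rho(g)\Phi_u=\Phi_{gu}$. The latter identity passes to all descendants $u'$ of $u$, because $F_{gu'}=F_{u'}$. Consequently
$$\rho(g)\psi_v=\psi_{gv}g\ \text{ on }P_v\text{ for every }v,\qquad \rho(g)\pi=\pi g.\tag{10}$$

The tiles are dense, so (10) shows that $\rho$ is a homomorphism. Their interiors are nonempty and pairwise disjoint. So an element of the kernel fixes every vertex of $T$, and is trivial.

### Convergence

For an oriented edge $\vec e$, let $X(\vec e)$ be the closure of the union of the tiles of all vertices on the side to which $\vec e$ points. Write $-\vec e$ for the reversed edge. Then
$$X(\vec e)\cup X(-\vec e)=S^3,\qquad \rho(g)X(\vec e)=X(g\vec e).$$
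If $\vec e$ is $e_v$ oriented away from $o$, then $X(\vec e)\subset X_v$.

Given distinct elements $g_m$, pass to a subsequence with $g_mo\to\xi$ and $g_m^{-1}o\to\eta$, where $\xi,\eta\in\partial T$. Let $\vec e_m$ be a middle edge of $[o,g_mo]$, oriented away from $o$. Then $-g_m^{-1}\vec e_m$ is a middle edge of $[o,g_m^{-1}o]$, also oriented away from $o$. By (7), the sets $X(\vec e_m)$ converge to $\pi(\xi)$ and the sets $X(-g_m^{-1}\vec e_m)$ converge to $\pi(\eta)$. Moreover,
$$\rho(g_m)\big(S^3\setminus X(-g_m^{-1}\vec e_m)\big)=S^3\setminus X(-\vec e_m)\subset X(\vec e_m).$$
So $\rho(g_m)\to\pi(\xi)$ locally uniformly off $\pi(\eta)$. This proves Theorem D for $t\equiv1$. ∎

### The tiling of the complement

The tile $\psi_v(P_v)$ meets $\Lambda$ exactly in the finitely many points $q_\ell$ with $\ell\ni v$. To see this, suppose it contains $\pi(\xi)$. If the ray to $\xi$ misses $v$, apply (8). Otherwise the ray passes through consecutive vertices $v,u,u'$, so $\pi(\xi)\in\partial X_u\cap X_{u'}$, and (B1) applies.

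Deleting these points gives an invariant tiling of $S^3\setminus\Lambda$ by punctured compact polyhedra, with finitely many orbits. It is locally finite by (7). If $\mathcal L\neq\emptyset$, the punctures are dense in $\Lambda$ by minimality.

## 7. Deformations

Now let $t$ be arbitrary. We retract the corners of weight less than 1 and fill the resulting gaps with separators.

Fix a point $m_i$ in the relative interior of each $E_i$. For $u\ne o$ define
$$\sigma_u(x)=x+\sum_{\ell\in\mathcal L_u}(1-t(\ell))\,w_{u,\ell}(x)\,(m_{\iota_u(\ell)}-p_{\iota_u(\ell)}).$$
This PL embedding of $C$ into itself is the identity on the core of $C_{I_u}$. For $i=\iota_u(\ell)$, it maps $U_i$ affinely onto $p_i'*E_i$, where $p_i'=t(\ell)p_i+(1-t(\ell))m_i$. It depends only on $t$ and the type of $u$, and
$$w_{u,\ell}\circ\sigma_u=t(\ell)\,w_{u,\ell}.$$

**Contraction.** In §5, choose $L$ to be a Lipschitz constant for all the maps $f_u\sigma_u$ and all $t$. Then $\delta$ and the $\alpha_v$ are independent of $t$. Replacing $f_u$ by $f_u\sigma_u$ multiplies the right side of (4) by $t(\ell)\le1$. So Proposition 4 holds for $F_u\sigma_u$, with the same proof.

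Replace (6) by
$$\Phi_u^+=\psi_vb_uh_u^{-1},\qquad\Phi_u=\Phi_u^+\sigma_u,\qquad\psi_u=\Phi_u\alpha_uh_u,\qquad X_u=\Phi_u(C).$$
Then $\Phi_u=\Phi_vF_u\sigma_u$ for $v\ne o$, so (7) holds uniformly in $t$. Define $\pi_t$ as before. Each $\Phi_u$ is continuous in $t$, and therefore so is $\pi_t$.

**Fibres.** For a child $u$ of $v$ and $\ell\in\mathcal L_u$, the point $\psi_v(p_{v,\ell})$ belongs to $X_u$ exactly when $t(\ell)=1$. In that case it equals $\psi_u(p_{u,\ell})$. So (8) holds with $\ell$ restricted to the members of weight 1, by the same descent from siblings. Hence $\pi_t$ induces an embedding of $Q_t$.

**Separators.** Let $e=[v,u]\subset\ell$. The gluing map identifies the boundary circles of the bases of the corners labelled $\ell$ in $B_{v,e}$ and $B_{u,e}$. Call this circle $\kappa_{e,\ell}$. The *separator* $\Sigma_{e,\ell}$ is the abstract join $e*\kappa_{e,\ell}$. It is a 3-ball bounded by the two discs $v*\kappa_{e,\ell}$ and $u*\kappa_{e,\ell}$. The group $G$ permutes the separators by PL maps.

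Define $S_R^t$ like $S_R$, with one change at each gluing. When $t(\ell)<1$, the two boundary cones on $\kappa_{e,\ell}$ are not glued to each other. They are glued to the two corresponding discs of $\partial\Sigma_{e,\ell}$. Again $g$ induces a homeomorphism $S_R^t\to S_{gR}^t$.

Let $u$ be a child of $v$, and put $e=e_u$ and $i=\iota_u(\ell)$. Map $\Sigma_{e,\ell}$ onto $[p_i,p_i']*\partial E_i$ by the join of $h_u|_{\kappa_{e,\ell}}$ with the affine map $v\mapsto p_i$, $u\mapsto p_i'$. Compose with $\Phi_u^+$ to get $\psi_{e,\ell}:\Sigma_{e,\ell}\to S^3$.

This map agrees with $\psi_v$ and $\psi_u$ on the two boundary discs. It is an embedding if $t(\ell)<1$, and it collapses the factor $e$ if $t(\ell)=1$. We have the decomposition
$$U_i=\big([p_i,p_i']*\partial E_i\big)\cup\big(p_i'*E_i\big),$$
whose two parts meet in $p_i'*\partial E_i$. So $D_u$ and its separators exactly fill the ball $\psi_v(B_{v,e})$. The induction of §6 therefore gives homeomorphisms $\Psi_R^t:S_R^t\to S^3$, PL on each piece.

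**The action.** Define $\rho_t(g)\in PL(S^3)$ by (9). As before, $\rho_t(g)\Phi_u=\Phi_{gu}$ for $u\notin R$. This gives (10). It also gives $\rho_t(g)\psi_{e,\ell}=\psi_{ge,g\ell}\,g$: for edges meeting $R$ this holds by definition, and for the others it follows from $\Phi_u^+=\Phi_vF_u$. The tiles and separators together are dense, so $\rho_t$ is a homomorphism. It is injective as before.

For convergence, include in $X(\vec e)$ the separators of $e$ and of all edges beyond it. If $\vec e$ points from $v\neq o$ to a child, then $X(\vec e)\subset X_v$. The argument of §6 now applies unchanged.

**Continuity.** Fix $g$, and hence $R$. Let $Y$ be the disjoint union of the pieces of $S_R$ and all separators of edges meeting $R$. This compact space is independent of $t$. We have $\rho_t(g)\phi_t=\phi'_t$, where $\phi_t,\phi'_t:Y\to S^3$ are given by the maps $\psi$ and $\psi\circ g$. Both are jointly continuous in $t$ and the point of $Y$, and $\phi_t$ is onto.

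Suppose $t_n\to t$ and $x_n\to x$, and write $x_n=\phi_{t_n}(s_n)$. Along any subsequence on which $s_n\to s$, we have $x=\phi_t(s)$ and
$$\rho_{t_n}(g)x_n=\phi'_{t_n}(s_n)\to\phi'_t(s)=\rho_t(g)x.$$
By compactness, $\rho_{t_n}(g)\to\rho_t(g)$ uniformly. This completes the proof of Theorem D. ∎

## 8. Dimension three is necessary

Let $\Gamma$ be a nonempty modular pattern. We use three facts from [S, Lemma 3.2]: no endpoint of a geodesic of $\Gamma$ is a cusp, distinct geodesics of $\Gamma$ share no endpoint, and each edge of the modular tiling meets finitely many of them.

**Lemma 5.** *For each $\gamma\in\Gamma$ there is $r\in PSL_2(\mathbb Z)$ of order 3 such that $\gamma$, $r\gamma$ and $r^2\gamma$ cross pairwise.*

*Proof.* Each ideal triangle of the tiling has an inscribed disc, centred at the fixed point of an element of order 3. The discs of adjacent triangles touch their common side at the same point.

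Suppose $\gamma$ misses all the open discs. It crosses edges transversally, so it also misses the points of tangency. A closed triangle minus its open disc and its three tangency points has three components, one at each ideal vertex. The component at $p$ meets the sides in two open rays ending at $p$.

Following $\gamma$ from triangle to triangle, we find that all the edges it crosses share one ideal vertex, which we may take to be $\infty$. But $\gamma$ crosses infinitely many edges, while a semicircle meets only finitely many of the lines $\operatorname{Re}z\in\mathbb Z$. This is a contradiction.

So $\gamma$ passes strictly closer to the centre of some triangle than the sides do. Seen from that centre, each side subtends the angle $2\pi/3$, and $\gamma$ subtends an angle in $(2\pi/3,\pi]$. Hence $\gamma$ crosses its image under the rotation $r$ through $2\pi/3$. Applying $r$ gives the other two crossings. ∎

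*Proof of Theorem A(2).* Let $q:S^1\to Q_\Gamma$ be the quotient map. By Lemma 5 there are points $x_1,\dots,x_6$ in cyclic order such that $x_j$ and $x_{j+3}$ are joined by a geodesic of $\Gamma$. Choose six cusps cutting $S^1$ into closed arcs $J_j\ni x_j$.

Let $E$ consist of these cusps and the endpoints of all geodesics of $\Gamma$ that join different arcs. This set is finite. Indeed, the six cusps are connected by finitely many edges of the tiling, and every such geodesic crosses one of those edges.

The sets $J_j\setminus E$ are unions of equivalence classes. So the sets $O_j=q(J_j\setminus E)$ are pairwise disjoint and miss $q(E)$.

Each $O_j$ is path connected. The set $J_j\setminus E$ is a finite union of intervals, and two consecutive intervals are separated by an endpoint $x$ of some $\gamma\in\Gamma$. By Lemma 5, some $\gamma'\in\Gamma$ crosses $\gamma$. Translating $\gamma'$ far along $\gamma$ towards $x$ gives a geodesic of $\Gamma$ with one endpoint in each of the two intervals. Their images therefore meet.

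Regard $K_{3,3}$ as the hexagon on $1,\dots,6$ together with its three long diagonals. To the side $\{j,j+1\}$ assign the image of the cusp $J_j\cap J_{j+1}$. To the diagonal $\{j,j+3\}$ assign $q(x_j)$. These nine points $q_{jj'}\in q(E)$ are distinct. Each $q_{jj'}$ is accessible from both $O_j$ and $O_{j'}$, along images of short arcs of $S^1$.

Hence there is a continuous map $K_{3,3}\to Q_\Gamma$ sending the vertex $j$ into $O_j$ and the edge $\{j,j'\}$ into $O_j\cup\{q_{jj'}\}\cup O_{j'}$. Disjoint edges have disjoint images. But by the van Kampen (or Hanani–Tutte) theorem [vK], every continuous map $K_{3,3}\to S^2$ sends some two disjoint edges to intersecting sets. So $Q_\Gamma$ does not embed in $S^2$. ∎
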